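\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SMC}{\texttt{SMC}}

\title{Linear-Time Submodular Maximization without Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Li, Feldman, Kazemi and Karbasi and independently to Kuhnle, that a monotone submodular function can be maximized under a cardinality constraint to within a factor of $1-1/e-\eps$, deterministically and in $O(n/\eps)$ time. Their proofs combine two algorithms: one estimates the optimal value up to a constant factor, and the other runs a threshold greedy procedure calibrated by this estimate. We need neither. We split the ground set into about $\eps k$ blocks, where $k$ is the allowed cardinality, and repeat one step $k$ times: take the best element of the block whose last contribution was largest. The analysis is the classical greedy recurrence, applied to a single potential function, with no case distinctions.
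\end{abstract}

\section{Introduction}

Selecting a few representative items from a large collection is a basic task in machine learning. The quality of a selection often has diminishing returns, and the task then becomes that of maximizing a monotone submodular function subject to a cardinality constraint (\SMC). Nemhauser, Wolsey and Fisher~\cite{NWF} proved that the greedy algorithm is a $(1-1/e)$-approximation for this problem, and Nemhauser and Wolsey~\cite{NW} proved that no better constant is attainable with polynomially many function evaluations.

To pick $k$ out of $n$ elements, the greedy algorithm scans the whole ground set $k$ times. Much work has gone into avoiding this cost at the price of an $\eps$ in the approximation ratio. With randomization, it suffices to scan a sample of $O_\eps(n/k)$ elements in each iteration~\cite{BFS,MBKVK}. Deterministic linear time came later, when Li, Feldman, Kazemi and Karbasi~\cite[Theorem~3.1]{LFKK} and Kuhnle~\cite{Kuhnle} independently obtained a $(1-1/e-\eps)$-approximation in $O(n/\eps)$ time.

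In this work we prove the same theorem by a more direct route. Our algorithm also scans only $O_\eps(n/k)$ elements per iteration, but they form one block of a fixed partition. Each block is labeled with the gain that it yielded most recently, and the algorithm always scans a block of largest label.

Such a scan may yield much less than the label suggests. The reason that this does little harm is that a label plays two roles. It bounds from above every marginal contribution in its block, and it is also value that the solution \emph{has already collected}. The analysis therefore postpones counting each gain until it becomes the largest label. At that moment it is as good as a greedy gain. Only $\lfloor\eps k\rfloor$ gains are postponed at any time, and they cost only an $O(\eps)$ fraction of the optimum.

\subsection{Comparison with Earlier Proofs}

The proofs in~\cite{Kuhnle,LFKK}, which are the simplest we know of, share the following plan.
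\begin{enumerate}
\item One pass over the ground set builds a possibly infeasible set, accepting an element when it raises the current value by a factor of at least $1+1/k$. An argument about the rejected elements shows that the resulting value is not far below the optimum. A second argument, about the last accepted elements, shows that it is not far above the optimum.
\item The threshold greedy algorithm of Badanidiyuru and Vondr\'ak~\cite{BV} is run over the $O(1/\eps)$ thresholds that this estimate leaves relevant. Its analysis treats the first threshold separately from the later ones, and treats separately the case in which the thresholds run out before $k$ elements are chosen.
\end{enumerate}
The proof below has no constant-factor estimate, no thresholds and none of these cases. Its one auxiliary device is rounding the labels to integers, which serves only to find a largest label quickly and can be dropped if one counts only function evaluations. On the other hand, the earlier approach has uses that we do not claim for ours: it gives a multi-pass streaming algorithm~\cite{Kuhnle}, and it extends to a knapsack constraint~\cite{LFKK}.

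\subsection{Additional Related Work}

Using old marginal contributions as upper bounds is the idea of Minoux's lazy greedy algorithm~\cite{Minoux}. That algorithm keeps a bound for each element and re-evaluates until it has certified a true greedy choice. We keep a bound for each block and accept the result of a single scan. The limit on the number of elements scanned per iteration comes from the randomized algorithms of~\cite{BFS,MBKVK}, and the recurrence that ends our analysis comes from~\cite{NWF}. Our priority queue is Dial's bucket queue~\cite{Dial}; Jiang et al.~\cite{JCZYC} recently combined such buckets with lazy evaluation for a knapsack constraint. Kuhnle~\cite{Kuhnle} also groups elements into blocks, for the different purpose of evaluating and accepting a whole block at once. Finally, as reported in~\cite{LFKK}, Huang and Kakimura~\cite{HK} give another deterministic linear-time algorithm, with a worse dependence on $\eps$. To our knowledge, the block selection rule and its potential-function analysis are new.

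\paragraph{Paper Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the algorithm and the entire proof, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Set Functions.} Let $\cN$ be a ground set of $n$ elements. We write $S+u$ for $S\cup\{u\}$, and $f(u\mid S)=f(S+u)-f(S)$ for the marginal contribution of $u$ to $S$. Note that $f(u\mid S)=0$ when $u\in S$. A function $f\colon 2^\cN\to\mathbb{R}_{\ge0}$ is monotone and submodular exactly when
\begin{equation}\label{eq:dr}
f(u\mid S)\ \ge\ f(u\mid T)\ \ge\ 0\qquad\text{for all } S\subseteq T\subseteq\cN \text{ and } u\in\cN .
\end{equation}
Adding the elements of a set $T$ to a set $S$ one at a time and applying~\eqref{eq:dr} gives the standard inequalities
\begin{equation}\label{eq:standard}
f(T)\le f(S)+\sum_{u\in T}f(u\mid S)
\qquad\text{and}\qquad
f(S\cup T)\le f(S)+f(T).
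\end{equation}

\paragraph{Running Time.} As in~\cite{Kuhnle,LFKK}, an evaluation of $f$, an arithmetic operation and a comparison each take unit time. We do not assume that a real number can be rounded in unit time.

\section{Cardinality Constraint}\label{sec:main}

An instance of \SMC{} consists of a non-negative monotone submodular function $f\colon 2^\cN\to\mathbb{R}_{\ge0}$ and an integer $1\le k\le n$. A set is \emph{feasible} if it has at most $k$ elements, and $OPT$ denotes a feasible set of maximum value. We prove the following theorem.

\begin{theorem}[\cite{Kuhnle,LFKK}]\label{thm:main}
For every $\eps>0$, \SMC{} admits a deterministic algorithm with approximation ratio $1-1/e-\eps$ and running time $O(n/\eps)$.
\end{theorem}

We may assume that $\eps<1$ and $f(\cN)>0$, since otherwise the empty set is a good enough solution. Multiplying $f$ by a constant, we may further assume that
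\[
f(\cN)=n/\eps .
\]
Since $\cN$ is a union of $\lceil n/k\rceil\le 2n/k$ feasible sets, \eqref{eq:standard} gives $n/\eps\le(2n/k)\cdot f(OPT)$, that is,
\begin{equation}\label{eq:scale}
k\le 2\eps\cdot f(OPT).
\end{equation}
Thus, we can afford an error of one unit for each element of $OPT$.

\subsection{Block Greedy Algorithm}

Our algorithm appears as Algorithm~\ref{alg:block}. Its blocks are non-empty because $b+1\le k\le n$. Ties are broken by any fixed rule. The element $u_i$ may already belong to $S_{i-1}$, in which case it contributes zero. In any event, the output is feasible.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Block Greedy}$(\eps)$}\label{alg:block}
Let $b\gets\lfloor\eps k\rfloor$ and $S_0\gets\varnothing$.\;
Split $\cN$ into $b+1$ blocks whose sizes differ by at most one, and label each block $\infty$.\;
\For{$i=1$ \KwTo $k$}{
  Let $B_i$ be a block with the largest label.\;
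  Let $u_i$ be an element of $B_i$ maximizing $f(u_i\mid S_{i-1})$, and let $S_i\gets S_{i-1}+u_i$.\;
  Change the label of $B_i$ to $\lfloor f(u_i\mid S_{i-1})\rfloor$.\;
}
\Return{$S_k$}.
\end{algorithm}

We first check that the algorithm is fast enough.

\begin{observation}\label{obs:time}
Algorithm~\ref{alg:block} can be implemented in $O(n/\eps)$ time.
\end{observation}
\begin{proof}
A block has at most $n/(\eps k)+1$ elements, so the $k$ scans examine at most $n/\eps+k$ elements in total.

Every finite label is an integer between $0$ and $f(\cN)=n/\eps$. Keep an array with one list of blocks for each possible label, including $\infty$, and a pointer to the highest non-empty list. By~\eqref{eq:dr}, the label of a block never increases. Hence the pointer only moves down, and it makes $O(n/\eps)$ moves overall.

Finally, compute each new label by counting up from zero. Altogether this takes at most $\sum_{i=1}^k\bigl(1+f(u_i\mid S_{i-1})\bigr)\le k+f(\cN)=k+n/\eps$ steps.
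\end{proof}

\subsection{Approximation Guarantee}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:ratio}
$f(S_k)\ge\bigl(1-e^{-(k-b)/(k+b)}\bigr)\cdot f(OPT)-k$.
\end{lemma}
\begin{proof}
For $b\le i\le k$, let $L_i$ be the sum of the $b$ smallest labels after $i$ iterations (that is, of all the labels except a largest one), and define the potential
\[
\Phi_i=f(S_i)-L_i .
\]
Because the labels start at $\infty$, the first $b+1$ iterations scan distinct blocks. In particular, $L_b=\sum_{i=1}^b\lfloor f(u_i\mid S_{i-1})\rfloor\le f(S_b)$, and so $\Phi_b\ge0$.

Fix an iteration $i>b$, and let $p$ be the largest label at its end, which is finite. The $b$ blocks other than $B_i$ keep their labels in this iteration, and these labels add up to $L_{i-1}$. Therefore $L_{i-1}\le bp$, and the sum of all the labels at the end of the iteration is $L_i+p=L_{i-1}+\lfloor f(u_i\mid S_{i-1})\rfloor$. The last equality shows that the potential grows by at least $p$:
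\begin{equation}\label{eq:progress}
\Phi_i-\Phi_{i-1}=f(u_i\mid S_{i-1})-(L_i-L_{i-1})\ge p .
\end{equation}

At the end of iteration $i$, each label is the rounded maximum marginal contribution in its block with respect to some subset of $S_{i-1}$. By~\eqref{eq:dr}, it follows that $f(u\mid S_{i-1})\le p+1$ for every $u\in\cN$. Hence, by~\eqref{eq:standard} and $L_{i-1}\le bp$,
\begin{equation}\label{eq:gap}
f(OPT)\le f(S_{i-1})+k(p+1)\le\Phi_{i-1}+(k+b)p+k .
\end{equation}

Let $G_i=f(OPT)-k-\Phi_i$. Inequality~\eqref{eq:progress} says that $G_i\le G_{i-1}-p$, and Inequality~\eqref{eq:gap} says that $p\ge G_{i-1}/(k+b)$. Thus $G_i\le\bigl(1-\frac1{k+b}\bigr)G_{i-1}$ for every $b<i\le k$. Since $G_b\le f(OPT)$, we get
\[
f(OPT)-k-f(S_k)\le G_k\le\Bigl(1-\frac1{k+b}\Bigr)^{k-b}f(OPT)\le e^{-(k-b)/(k+b)}\cdot f(OPT).\qedhere
\]
\end{proof}

It remains to substitute the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
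The function $e^{-x}$ is $1$-Lipschitz for $x\ge0$, and so
\[
e^{-(k-b)/(k+b)}\le\frac1e+\frac{2b}{k+b}\le\frac1e+2\eps .
\]
Lemma~\ref{lem:ratio} and Inequality~\eqref{eq:scale} now give $f(S_k)\ge(1-1/e-4\eps)\cdot f(OPT)$, and the running time is $O(n/\eps)$ by Observation~\ref{obs:time}. Replacing $\eps$ with $\eps/4$ throughout, including in the scaling of $f$, proves the theorem.
\end{proof}

\noindent\textbf{Remark:} Suppose that we neither scale $f$ nor round the labels. The proof of Lemma~\ref{lem:ratio} then holds with $p$ in place of $p+1$, and the term $-k$ disappears. This gives a $(1-1/e-2\eps)$-approximation using at most $n/\eps+k+1$ evaluations of $f$, all on feasible sets. With a binary heap, its running time is $O(n/\eps+k\log k)$. For $b=0$, this algorithm and its analysis are exactly those of the classical greedy algorithm.

\section{Conclusion}\label{sec:conclusion}

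We have shown that the greedy algorithm becomes a deterministic linear-time algorithm once each iteration is confined to the block that most recently looked best. Its analysis changes very little. With $b+1$ blocks, the usual bound $(1-\frac1k)^k$ on the remaining gap becomes $(1-\frac1{k+b})^{k-b}$, while the number of evaluations drops by a factor of about $b+1$. We have treated only the cardinality constraint, and leave open whether the same idea also simplifies the linear-time knapsack algorithm of~\cite{LFKK}.

\end{document}
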